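\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{alg}{Algorithm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\clip}{clip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{How much can invalid instruments shorten a valid confidence interval in Mendelian randomization?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Mendelian randomization study often has a core set of trusted genetic instruments and a larger set that may be invalid. The Focused interval of Patel, DiTraglia, Zuber and Burgess uses both, and guarantees asymptotic coverage $1-\alpha-\gamma$ under local misspecification. We give a confidence set with coverage at least $1-\alpha$ in finite samples, for arbitrary direct effects and arbitrary instrument strength, and we determine how short such a set can be. Measure length in standard errors of the core estimator. We prove that any valid set with expected length $L_0$ at one point and at most $L$ everywhere satisfies $1-\alpha\le\Phi(L_0/2)+\Phi(L-L_0/2)-1$. For every cap on length and every relative strength of the instruments, our interval is exactly optimal among sets that are valid conditionally on the additional instruments. Among all valid sets with bounded expected length, we find the best gain up to constants over the whole range, and with its sharp constant when the permitted loss is small. In particular, a coverage loss $\gamma$ buys a proportional reduction in length of $(1.51+o(1))\sqrt{\gamma}$ at the 95\% level, and no more, for any fixed strength of the additional instruments.
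\end{abstract}

\section{Introduction}

Mendelian randomization (MR) treats genetic variants as instruments for a risk factor. A few variants may have a well understood mechanism, while many others predict the risk factor but may also act directly on the outcome. The usual ``Core'' interval discards the second group. It is valid whatever those variants do, and it gains nothing when they happen to be valid.

Patel et al.\ (2021), building on DiTraglia (2016), choose between instrument sets by estimated mean squared error and attach a ``Focused'' interval to the selected estimator. Their Theorem 4 states that its asymptotic coverage is at least $1-\alpha-\gamma$, where $\gamma$ is a tolerance set by the user. The theorem assumes that direct effects are local to zero, and it does not compare the length of the interval with that of the Core interval. They leave open whether invalid instruments can improve inference, noting that a uniform improvement is impossible.

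We answer this question quantitatively. Theorem 1 gives a confidence set that needs neither the tolerance $\gamma$ nor local misspecification, and whose coverage holds in finite samples. Theorem 2 is an inequality between coverage, best case length and worst case length that every confidence set must obey. Theorem 3 shows that our interval exactly solves the problem with a hard cap on length and conditional coverage. Theorem 4 treats the larger class with unconditional coverage and a cap on expected length, and gives the sharp constant for small losses. Theorem 5 shows that these bounds apply to every use of the variant-level data under many weak instruments.

The aim of doing well at a point while limiting the worst case goes back to Hodges and Lehmann (1952) and Bickel (1983, 1984). Armstrong, Kline and Sun (2025) develop it for combining an unbiased and a possibly biased estimator, and Lin, Bickel and Ding (2026) give intervals for that setting indexed by a bound on the bias. For intervals with no such bound, Pratt (1961) minimised expected length at one point, without controlling it elsewhere. Joshi (1969) and Kabaila, Giri and Leeb (2010) proved that the usual interval is admissible. Between these extremes, Farchione and Kabaila (2008) and Kabaila and Giri (2009) optimised intervals numerically, and Cortinovis and Caron (2024) gave conditions on a prior under which Pratt's construction has bounded length. Theorem 2 interpolates between the two extremes. To our knowledge, neither it nor the optimality results in Theorems 3 and 4 were known.

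Our construction combines existing devices. Splitting the error probability unequally between the tails with the help of independent data is the idea behind the tail function and ``FAB'' intervals of Puza and O'Neill (2006), Yu and Hoff (2018) and Hoff (2022). We limit the split in the spirit of Efron and Morris (1971). When the additional instruments are infinitely precise, the result is the modified Pratt interval of Benjamini, Hochberg and Stark (1998). The pivots are the summary data versions (Wang and Kang, 2022) of those of Anderson and Rubin (1949) and Kleibergen (2002). The prior behind Theorem 2 has the geometric lattice form that Mallows (1978) conjectured for a related estimation problem.

We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $|C|$ for the Lebesgue measure of $C\subset\R$, and $*$ for convolution. Throughout, $0<\alpha<1/2$ and $z=\Phi^{-1}(1-\alpha/2)$. The function $\clip_a$ projects $\R$ onto $[-a,a]$. All proofs are in the Appendix.

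\section{Model and assumptions}

\subsection{Two-sample summary data}

There are $p$ variants. Variant $j$ has association $\beta_{X_j}$ with the risk factor and $\beta_{Y_j}=\theta_0\beta_{X_j}+\tau_j$ with the outcome. Here $\theta_0$ is the causal effect and $\tau_j$ is a direct effect.

\begin{assumption}[two-sample summary data]
The $2p$ estimates $\hat\beta_{X_j}\sim N(\beta_{X_j},\sigma_{X_j}^2)$ and $\hat\beta_{Y_j}\sim N(\beta_{Y_j},\sigma_{Y_j}^2)$ are independent, with known variances.
\end{assumption}

\subsection{Core instruments}

\begin{assumption}[core instruments]
There is a known non-empty set $S_0$ such that $\tau_j=0$ for $j\in S_0$.
\end{assumption}

The remaining variants form the additional set $S$, and their direct effects are unrestricted. Assumptions 1 and 2 are all that we need for coverage.

\subsection{Many weak variant associations}

Let $\Omega_j(t)=\sigma_{Y_j}^2+t^2\sigma_{X_j}^2$ and $\Omega_j=\Omega_j(\theta_0)$, and put
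\[
\eta_C=\sum_{j\in S_0}\frac{\beta_{X_j}^2}{\Omega_j},\qquad
\varsigma_C(t)=\sum_{j\in S_0}\frac{\sigma_{X_j}^2\sigma_{Y_j}^2}{\Omega_j(t)^2},\qquad
\Delta_C=\frac{\eta_C+\varsigma_C}{\eta_C^2},
\]
where $\varsigma_C=\varsigma_C(\theta_0)$. Define $\eta_S$, $\varsigma_S$ and $\Delta_S$ in the same way from $S$. The quantity $\Delta_C$ is the asymptotic variance of the limited information maximum likelihood (LIML) estimator based on $S_0$ (Zhao et al., 2020), so the Core interval has asymptotic length $2z\Delta_C^{1/2}$. Statements about length use the following condition, where $n$ indexes the sample size.

\begin{assumption}[many weak instruments]
As $n\to\infty$, all $\sigma_{X_j}^2$ and $\sigma_{Y_j}^2$ lie between fixed positive multiples of $1/n$, $\theta_0$ is bounded, $\eta_C\to\infty$, and $|S_0|=O(\eta_C)$.
\end{assumption}

Unlike Patel et al.\ (2021), we do not restrict the skewness of $\beta_X$ or the size of $\tau$. The \emph{asymptotic expected length} of a sequence of sets $\hat C$ is $\lim_{M\to\infty}\limsup_n E\min(|\hat C|/\Delta_C^{1/2},M)$. The truncation is needed because sets that are robust to weak instruments can be unbounded.

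\section{Shifted confidence intervals}

\subsection{The limit experiment}

In units of $\Delta_C^{1/2}$, the estimators from $S_0$ and $S$ behave like independent variables
\begin{equation}\label{model}
X\sim N(\mu,1),\qquad Y\sim N(\mu+\delta,\sigma^2),
\end{equation}
where $\mu$ is the target, $\delta$ is an unknown bias and $\sigma^2=\lim\Delta_S/\Delta_C\in(0,\infty)$. The share of information carried by the additional instruments is $\rho^2=1/(1+\sigma^2)$.

Define $c(s)$ by $\Phi(s+c(s))-\Phi(s-c(s))=1-\alpha$. Differentiation gives $c'(s)=\tanh(sc(s))$. So $c$ is even and increasing in $|s|$, both $s\pm c(s)$ are increasing, and $c(s)=z+zs^2/2+O(s^4)$. For a bounded function $A$, the \emph{Shifted set} is
\begin{equation}\label{shifted}
C_A=\{t:\ |X-t-A(Y-t)|\le c(A(Y-t))\}.
\end{equation}
Given $Y$, it covers $\mu$ with probability exactly $1-\alpha$, whatever the value of $\delta$.

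We index length budgets by $a\ge0$ and write
\begin{equation}\label{budget}
L=2c(a),\qquad l=c(a)-a,\qquad u=c(a)+a,\qquad q=e^{-aL}=\phi(u)/\phi(l).
\end{equation}
Thus $l+u=L$ and $\Phi(u)-\Phi(-l)=1-\alpha$. As $a$ runs over $[0,\infty)$, $L$ runs over $[2z,\infty)$ and $l$ decreases from $z$ towards $\Phi^{-1}(1-\alpha)$. The \emph{Capped interval} $C^\star$ is the Shifted set with $A(y)=-\clip_a(y/\sigma^2)$.

\subsection{Finite-sample construction}

\begin{alg}[Capped confidence set]
Choose $a\ge0$ and a small $\varepsilon\in(0,\alpha)$. Let $c_\varepsilon$ be the function $c$ with $\alpha-\varepsilon$ in place of $\alpha$. Ratios with zero denominator are read as zero.

\noindent\textbf{1.} Using only the variants in $S$, compute any estimate $\hat\theta_S$ and variance estimate $\hat\Delta_S>0$.

\noindent\textbf{2.} For $t\in\R$ and $j\in S_0$, let
\[
R_j(t)=\frac{\hat\beta_{Y_j}-t\hat\beta_{X_j}}{\Omega_j(t)^{1/2}},\qquad
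V_j(t)=\frac{\sigma_{Y_j}^2\hat\beta_{X_j}+t\sigma_{X_j}^2\hat\beta_{Y_j}}{\Omega_j(t)^{3/2}}.
\]
Summing over $S_0$, put $Q=\sum R_j^2$, $U=\sum V_jR_j$, $N=\sum V_j^2$ and $K=U/N^{1/2}$.

\noindent\textbf{3.} Let $\hat\Delta_C(t)=N(t)/\{N(t)-\varsigma_C(t)\}^2$ and $\hat A(t)=\clip_a\{(t-\hat\theta_S)\hat\Delta_C(t)^{1/2}/\hat\Delta_S\}$.

\noindent\textbf{4.} Report the set $\hat C$ of all $t$ such that $|K(t)-\hat A(t)|\le c_\varepsilon(\hat A(t))$ and $Q(t)$ is at most the $1-\varepsilon$ quantile of $\chi^2_{|S_0|}$.
\end{alg}

The condition on $Q$ serves only to remove the distant spurious zeros of $K$.

\begin{thm}[Coverage and length]
(i) Under Assumptions 1 and 2, for all $n$, $p$, $\theta_0$, $\beta_X$ and $\tau$,
\[
1-\alpha\le P(\theta_0\in\hat C\mid\text{data on }S)\le1-\alpha+\varepsilon .
\]
(ii) Suppose also that Assumption 3 holds, $\varepsilon\to0$ and $\log(1/\varepsilon)=o(\eta_C)$. Then, for any sequence $\tau$, the diameter of $\hat C$ is at most $\{L+o_P(1)\}\Delta_C^{1/2}$.

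\noindent(iii) If in addition $(\hat\theta_S-\theta_0)/\Delta_C^{1/2}\overset{D}{\to}N(\delta,\sigma^2)$ and $\hat\Delta_S/\Delta_C\overset{P}{\to}\sigma^2$, then the asymptotic expected length of $\hat C$ is at most $E_{0,\delta}|C^\star|$.

Parts (i) and (iii) also hold with $\hat A(t)=A\{(\hat\theta_S-t)/\hat\Delta_C(t)^{1/2}\}$ and $C_A$ in place of $C^\star$, for any bounded continuous $A$.
\end{thm}

The proof shows that LIML on $S$ meets the condition in (iii), with $\delta=0$, when the variants in $S$ are valid and satisfy Assumption 3. Part (i) uses nothing about the data on $S$ except their independence from the core data. It therefore survives data-driven selection within $S$ and misreported standard errors on $S$. It does not conflict with the impossibility results of Leeb and P\"otscher (2005), because we never estimate the distribution of a post-selection estimator.

\section{The trade-off between coverage and length}

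A \emph{procedure} $C$ in model \eqref{model} is a measurable family of inclusion probabilities $\psi_t(x,y)\in[0,1]$, with length $|C|=\int\psi_t(X,Y)\,dt$. This includes disconnected and randomised sets. It is \emph{valid} if $E_{\mu,\delta}\psi_\mu\ge1-\alpha$ for all $(\mu,\delta)$, and \emph{conditionally valid} if this holds given $Y$. Since $Y$ is complete for $\delta$ when $\mu$ is fixed, a procedure whose coverage is exactly $1-\alpha$ everywhere is conditionally valid. To allow a coverage loss $\gamma$, replace $\alpha$ by $\alpha+\gamma$.

\subsection{A bound for every confidence set}

\begin{thm}[Length--coverage inequality]
Let $C$ be valid, and suppose $L=\sup_{\mu,\delta}E_{\mu,\delta}|C|$ is finite. Then $L\ge2z$, and the expected length $L_0$ at any parameter value satisfies
\begin{equation}\label{ineq}
1-\alpha\le\Phi(L_0/2)+\Phi(L-L_0/2)-1 .
\end{equation}
Equivalently, $L_0\ge2l$ in the notation of \eqref{budget}.
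\end{thm}

At $L=2z$ this says that the Core interval cannot be improved anywhere without a loss elsewhere. As $L\to\infty$ with $\alpha=0.05$, the bound tends to $3.29$, against Pratt's exact value of $3.33$ when $\sigma\to0$. The proof also applies to confidence sets for a single normal mean.

\subsection{The optimal interval under a cap on length}

\begin{thm}[Exact optimality of the Capped interval]
Let $a>0$ and $\sigma>0$. Then $C^\star$ is an interval of length at most $L$. Every conditionally valid procedure with $|C|\le L$ almost surely satisfies $\sup_\mu E_{\mu,0}|C|\ge E_{0,0}|C^\star|$. The minimum is
\[
E_{\mu,0}|C^\star|=2\sigma^2\int_0^a\Big\{\Phi\Big(\frac s\rho+\rho c(s)\Big)-\Phi\Big(\frac s\rho-\rho c(s)\Big)\Big\}ds+2\int_{a\sigma^2-l}^{a\sigma^2+u}\Phi(-\rho x)\,dx,
\]
and it is at most $2l+2\int_l^u\Phi(-\rho x)\,dx$.
\end{thm}

\subsection{The best gain under a cap on expected length}

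We now drop both the conditioning and the hard cap. Let $\ell(a,\rho)$ be the infimum of $\sup_\mu E_{\mu,0}|C|$ over all valid procedures with $E_{\mu,\delta}|C|\le2c(a)$ for all $(\mu,\delta)$. The best possible gain over the Core interval is $2z-\ell(a,\rho)$.

\begin{thm}[Sharp trade-off]
(i) For all $a>0$ and $0<\rho<1$,
\[
2l\le\ell(a,\rho)\le2l+2\int_l^u\Phi(-\rho x)\,dx .
\]
(ii) As $a/\rho\to0$, uniformly in $\rho\in(0,1)$ and in $\alpha$ in compact subsets of $(0,1/2)$,
\begin{equation}\label{sharp}
2z-\ell(a,\rho)=(1+o(1))\,2a\,\min\Big\{1,\ \frac{z\rho}{\pi}\sqrt{\log(\rho/a)}\Big\}.
\end{equation}
This gain is achieved by Shifted sets that are intervals.

\noindent(iii) For all $a>0$ and $0<\rho<1$, the gain $2z-\ell(a,\rho)$ lies between two positive multiples, depending only on $\alpha$, of
\[
\min\big\{a,\ \rho a\sqrt{\log(e+\rho/a)},\ \rho^2\big\}.
\]
\end{thm}

For $\alpha=0.05$ and $\rho\to1$, the two sides of (i) differ by less than $1.1\%$ of the Core length for every $a$. Part (ii) shows that the first-order gain $2a$ allowed by Theorem 2 is attained for \emph{every} fixed $\rho>0$. The strength of the additional instruments enters the leading term only when $z\rho\sqrt{\log(\rho/a)}<\pi$.

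To express this in terms of a tolerance $\gamma$, ask for coverage $1-\alpha-\gamma$ and an expected length that never exceeds the Core length $2z$. The corresponding $a$ solves $\Phi(a+z)-\Phi(a-z)=1-\alpha-\gamma$, so $\gamma=z\phi(z)a^2+O(a^4)$. Changing the level alters $z$ by only $O(\gamma)$. By \eqref{sharp}, for fixed $\rho$ the largest proportional reduction in expected length under valid instruments is
\[
(1+o(1))\sqrt{\frac{\gamma}{z^3\phi(z)}}\qquad(\gamma\to0).
\]
For $\alpha=0.05$ this is about $1.51\sqrt\gamma$. Simply lowering the level of the Core interval gains only $O(\gamma)$.

\subsection{Procedures that use variant-level data}

An analyst sees all $2p$ associations and may, for example, select subsets of $S$. The next result shows that this cannot beat the bounds above.

Fix $\theta_0$, standard errors as in Assumption 3, and target values $\eta_C,\eta_S$. Suppose that $|S_0|,|S|\to\infty$, $|S_0|=O(\eta_C)$, $|S|=O(\eta_S)$ and $\Delta_S/\Delta_C\to\sigma^2\in(0,\infty)$. Let $e_n=\min(|S_0|,|S|)^{-1/4}+\Delta_C^{1/4}$. Let $\mathcal P_n(\mu,\delta)$ be the set of parameter values at which the causal effect is $\theta_0+\mu\Delta_C^{1/2}$, $\tau_j=\delta\Delta_C^{1/2}\beta_{X_j}$ on $S$, and the sums of $\beta_{X_j}^2/\Omega_j$ over $S_0$ and $S$ are within factors $1\pm e_n$ of their targets. These direct effects satisfy $\|\tau\|_2^2=O(1/n)$, so they are local in the sense of Patel et al.\ (2021).

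\begin{thm}[Reduction to the limit experiment]
Suppose that, for each $(\mu,\delta)$, the minimum coverage of $\hat C_n$ over $\mathcal P_n(\mu,\delta)$ has $\liminf$ at least $1-\alpha$. Then there is a valid procedure $C$ in model \eqref{model} such that, for all $(\mu,\delta)$,
\[
E_{\mu,\delta}|C|\le\lim_{M\to\infty}\limsup_n\sup_{\mathcal P_n(\mu,\delta)}E\min(|\hat C_n|/\Delta_C^{1/2},M).
\]
If $\hat C_n$ always has coverage at least $1-\alpha$ given the data on $S$, then $C$ can be taken conditionally valid. If $|\hat C_n|/\Delta_C^{1/2}\le L+o_P(1)$ uniformly on $\mathcal P_n(0,0)$, then $|C|\le L$ almost surely.
\end{thm}

Theorems 1, 3 and 5 together show that Algorithm 1, with LIML in Step 1, is asymptotically minimax at valid instruments among conditionally valid sets with the same cap on length.

\section{Numerical comparison}

Patel et al.\ (2021) simulate 10 core and 100 additional instruments. With equal strengths this gives $\rho^2=10/11$. Table 1 evaluates the two bounds of Theorem 4(i) at this value.

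\begin{center}
\begin{tabular}{cccc}
\hline
Coverage & Maximum length & \multicolumn{2}{c}{Expected length at $\delta=0$}\\
for all $\delta$ & & Any procedure & Capped interval\\
\hline
0.95 & 1.05 & $\ge0.885$ & $\le0.895$\\
0.95 & 1.15 & $\ge0.850$ & $\le0.863$\\
0.94 & 1.00 & $\ge0.849$ & $\le0.860$\\
\hline
\end{tabular}

\smallskip
{\small Table 1. Lengths relative to the 95\% Core interval, rounded outwards.}
\end{center}

Patel et al.\ report Focused intervals up to 8\% shorter than the Core interval with a coverage guarantee of $0.75$, and over 15\% longer with a guarantee of $0.90$. The Capped interval can keep coverage $0.95$, be at most 5\% longer, and be over 10\% shorter on average when the instruments are valid. Their figures come from finite-sample simulation and ours from the limit experiment, so the comparison is indicative.

\section{Conclusion}

Possibly invalid instruments can shorten a confidence interval at no cost in coverage. The price is paid in worst case length, and it is of second order: for fixed $\rho$, a gain of $2a$ costs about $za^2$, and this rate of exchange cannot be improved. Under a hard cap and conditional coverage, the Capped interval is optimal for all parameter values. Under a cap on expected length we do not obtain $\ell(a,\rho)$ exactly at fixed $a$, only the bounds and asymptotics of Theorem 4. The intervals that attain \eqref{sharp} use Gaussian deconvolution and are mainly of theoretical interest, so we recommend Algorithm 1 in practice. All of our guarantees require the core instruments to be valid.

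\appendix
\section{Appendix: Proof of theoretical results}

We use NP for the following form of the Neyman--Pearson lemma. If $m\ge0$ and $I$ is a sublevel set of $m(x)/\phi(x-t)$ with $N(t,1)$-probability $1-\alpha$, then $\int\psi m\ge\int_Im$ for every $0\le\psi\le1$ with $\int\psi(x)\phi(x-t)dx\ge1-\alpha$.

Let $f(d)=\rho\phi(\rho d)$, so that $Y-X$ has density $f(\cdot-\delta)$. A procedure is \emph{equivariant} if $\psi_t(x,y)=\psi(x-t,y-t)$. Its length is then $h(Y-X)$, where $h(d)=\int\psi(x,x+d)dx$, and its expected length is
\begin{equation}\label{EL}
\cL(\delta)=\iint\psi(x,y)f(y-x-\delta)\,dx\,dy .
\end{equation}
Shifted sets are equivariant.

\bigskip
\noindent\textbf{Proof of Theorem 1 (Coverage and length).}

\emph{Part (i).} For every $t$, the normal variables $R_j(t)$ and $V_j(t)$ are uncorrelated, hence independent. Condition on $(V_j(\theta_0))_{j\in S_0}$ and the data on $S$. Then $\hat A(\theta_0)$ is fixed and the $R_j(\theta_0)$ are independent $N(0,1)$. Hence $K(\theta_0)\sim N(0,1)$ and $Q(\theta_0)\sim\chi^2_{|S_0|}$. The first condition in Step 4 of the algorithm holds with probability $1-\alpha+\varepsilon$, and the second fails with probability $\varepsilon$. This proves (i).

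\emph{Localisation.} Consider a sum over $j\in S_0$ of quadratic forms in $(\hat\beta_{X_j}/\sigma_{X_j},\hat\beta_{Y_j}/\sigma_{Y_j})$. If the coefficients are bounded, its variance is $O(|S_0|+\eta_C)=O(\eta_C)$. Suppose the coefficients depend on a parameter in a bounded interval and also have bounded derivatives. Bounding a supremum by the value at one point plus the integral of the absolute derivative, we see that the sum is uniformly within $O_P(\eta_C^{1/2})$ of its mean. This applies to $Q$ as a function of $\arctan t$, and to $U'$ and $N$ on $|t-\theta_0|\le1$.

For a constant $k>0$ we have $EQ(t)\ge|S_0|+k\eta_C(t-\theta_0)^2/(1+t^2)$. The $1-\varepsilon$ quantile of $\chi_d^2$ is at most $d+2\sqrt{d\log(1/\varepsilon)}+2\log(1/\varepsilon)$ (Laurent and Massart, 2000, Lemma 1). For $d=|S_0|$ this is $|S_0|+o(\eta_C)$. So there is $r_n\to0$ such that $\hat C\subset[\theta_0-r_n,\theta_0+r_n]$ with probability tending to one. Next,
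\[
EU(t)=(\theta_0-t)\sum_{S_0}\frac{\beta_{X_j}^2(\sigma_{Y_j}^2+t\theta_0\sigma_{X_j}^2)}{\Omega_j(t)^2},\qquad
EN(t)=\sum_{S_0}\frac{\beta_{X_j}^2(\sigma_{Y_j}^2+t\theta_0\sigma_{X_j}^2)^2}{\Omega_j(t)^3}+\varsigma_C(t).
\]
Uniformly on $|t-\theta_0|\le r_n$, therefore, the ratios $-U'(t)/\eta_C$, $N(t)/(\eta_C+\varsigma_C)$ and $\hat\Delta_C(t)/\Delta_C$ tend to one in probability. Write $t=\theta_0+s\Delta_C^{1/2}$ and $X_n=K(\theta_0)$. Then, on the same range,
\begin{equation}\label{Kexp}
K(t)=X_n-s+o_P(1+|s|).
\end{equation}
Since $K$ is bounded on $\hat C$, we have $s=O_P(1)$ uniformly on $\hat C$. Also $c_\varepsilon\to c$ uniformly on compact sets.

\emph{Part (ii).} Put $Y_n=(\hat\theta_S-\theta_0)/\Delta_C^{1/2}$ and $B(s)=\clip_a\{(s-Y_n)\Delta_C/\hat\Delta_S\}$, which is non-decreasing in $s$. We have $\sup_x|\clip_a(kx)-\clip_a(x)|\to0$ as $k\to1$. So $\hat A(t)=B(s)+o_P(1)$ uniformly on $\hat C$, however $Y_n$ and $\hat\Delta_S$ behave. If $s<s'$ both correspond to points of $\hat C$, then, up to uniform $o_P(1)$ terms,
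\[
X_n-s\le B(s)+c(B(s)),\qquad X_n-s'\ge B(s')-c(B(s'))\ge B(s)-c(B(s)).
\]
Subtracting gives $s'-s\le2c(a)+o_P(1)$.

\emph{Part (iii).} Now $\hat A(t)=A(Y_n-s)+o_P(1)$ uniformly on $\hat C$. For each $\xi>0$, with probability tending to one, the rescaled set lies in
\[
\{s:|X_n-s-A(Y_n-s)|\le c(A(Y_n-s))+\xi\}.
\]
The variable $X_n$ is $N(0,1)$ and independent of $Y_n$. By Fubini's theorem and dominated convergence, the expected measure of this set converges to that of the same set with $(X,Y)$ in place of $(X_n,Y_n)$. Let $\xi\downarrow0$.

Finally, $Q'=-2U$. The localisation argument and \eqref{Kexp} thus show that the minimiser of $Q$, which is LIML, equals $\theta_0+\Delta_C^{1/2}(X_n+o_P(1))$, and that $\hat\Delta_C$ at this minimiser is consistent in ratio. Applied to $S$, this verifies the condition in (iii) whenever $S$ satisfies Assumption 3, $\Delta_S/\Delta_C\to\sigma^2$ and $\tau_j=\delta\Delta_C^{1/2}\beta_{X_j}$ on $S$. \hfill$\square$

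\bigskip
\noindent\textbf{Proof of Theorem 2 (Length--coverage inequality).}

Move the parameter along a line on which $\mu+\delta$ is constant. The law of $Y$ does not change, so we may integrate $Y$ out. After a translation, we have a valid procedure $\psi_t(x)$ for $X\sim N(\mu,1)$ with expected lengths $L_\mu$, and the point of interest is $\mu=0$. We show that if $a>0$ and $\sup_\mu L_\mu\le L=2c(a)$, then $L_0\ge2l$. Letting $a\downarrow0$ then shows that the supremum is at least $2z$, and covers the case where it equals $2z$. The form \eqref{ineq} follows because $\Phi(x)+\Phi(L-x)$ increases on $x\le L/2$.

\emph{Step 1: a convexity inequality.} Let $F_+(x)=\sum_{k\ge0}q^k\Phi(x-kL)$. We claim that, if $\Phi(v_2)-\Phi(v_1)=1-\alpha$, then for all $t$,
\begin{equation}\label{key}
F_+(t+v_1)\le qF_+(t+v_2-L)+(1-q)F_+(t-l).
\end{equation}
Let $g(x)=\sum_{k\in\Z}q^k\phi(x-kL)$ and $F(x)=-\int_x^\infty g$. Then $g(x+L)=qg(x)$ and $F(x+L)=qF(x)$. The ratio $g(x)/\phi(x-t)$ is a sum of exponentials in $x$, and is strictly convex. It takes equal values at $t-l$ and $t+u$, because $\phi(u)=q\phi(l)$. By NP,
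\[
F(t+v_2)-F(t+v_1)\ge F(t+u)-F(t-l)=-(1-q)F(t-l).
\]
Since $F(t+v_2)=qF(t+v_2-L)$, this is \eqref{key} with $F$ in place of $F_+$. Now
\[
\frac{F'(x)}{F_+'(x)}=1+\frac{\sum_{k<0}q^ke^{kLx-k^2L^2/2}}{\sum_{k\ge0}q^ke^{kLx-k^2L^2/2}}
\]
is decreasing in $x$. Hence $F_+\circ F^{-1}$ is increasing and convex. Applying it to the inequality for $F$ gives \eqref{key}.

\emph{Step 2: a bound for each $t$.} Let $m(x)=\sum_{k\in\Z}q^{|k|}\phi(x-kL)$. The ratio $m(x)/\phi(x-t)$ is strictly convex and tends to infinity in both directions. By NP, $\int\psi_tm\ge\int_{t+v_1}^{t+v_2}m$ for some $v_1,v_2$ with $\Phi(v_2)-\Phi(v_1)=1-\alpha$. Apply $\Phi(x)=1-\Phi(-x)$ to the terms with $k\le0$ at the upper limit and those with $k<0$ at the lower limit. This gives
\[
\int_{t+v_1}^{t+v_2}m=1+\{qF_+(t+v_2-L)-F_+(t+v_1)\}+\{qF_+(-t-v_1-L)-F_+(-t-v_2)\}.
\]
Use \eqref{key} at $(t,v_1,v_2)$ and at $(-t,-v_2,-v_1)$ to obtain
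\[
\int\psi_tm\ge1-(1-q)F_+(t-l)-(1-q)F_+(-t-l)=P(T>t)-P(T\le-t).
\]
Here $T=Z+JL+l$, where $Z\sim N(0,1)$ is independent of $J$, and $P(J=k)=(1-q)q^k$ for $k\ge0$.

\emph{Step 3: integration.} Integrating over $t$,
\[
\sum_{k\in\Z}q^{|k|}L_{kL}\ge2ET=2l+\frac{2qL}{1-q}.
\]
The terms with $k\ne0$ sum to at most $2qL/(1-q)$. Hence $L_0\ge2l$. \hfill$\square$

\bigskip
The next lemma is the usual Hunt--Stein averaging argument.

\medskip
\noindent\textbf{Lemma S.1 (Equivariance).} For each procedure $C$ there is an equivariant procedure with $\cL(\delta)\le\sup_\mu E_{\mu,\delta}|C|$ for all $\delta$. It inherits from $C$ validity, conditional validity, and any almost sure bound on length.

\medskip
\noindent Proof. Let $\psi$ be a weak-$*$ limit point in $L^\infty(\R^2)$, as $M\to\infty$, of
\[
\psi^M(x,y)=\frac1{2M}\int_{-M}^M\psi_t(x+t,y+t)\,dt .
\]
Both kinds of validity are families of linear inequalities with integrable kernels, so they pass to $\psi^M$ and to $\psi$. For an integrable $k\ge0$ and $R>0$, the substitution $\mu=t-v$ gives
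\[
\iint k(x,y)\int_{-R}^R\psi^M(x-v,y-v)\,dv\,dx\,dy\le\Big(1+\frac RM\Big)\sup_\mu\iint k(x,y)\,|C|(x+\mu,y+\mu)\,dx\,dy .
\]
Let $M\to\infty$ and then $R\to\infty$. Taking $k$ to be the density of $(X,Y)$ at $(0,\delta)$ gives the bound on $\cL$. Taking arbitrary $k$ gives the almost sure bound. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem 3 (Exact optimality of the Capped interval).}

Let $A(y)=-\clip_a(y/\sigma^2)$. Since $A(Y-t)$ is non-decreasing in $t$, both functions $t+A(Y-t)\pm c(A(Y-t))$ are increasing, so $C^\star$ is an interval. The subtraction in the proof of Theorem 1(ii) shows that its length $h^\star(Y-X)$ is at most $L$.

Put $d_0=a\sigma^2+u=a/\rho^2+c(a)$. If $Y-X\ge d_0$, then every $t\in[X-l,X+u]$ has $A(Y-t)=-a$ and belongs to $C^\star$. Thus $h^\star(d)=L$ for $d\ge d_0$, and by symmetry for $d\le-d_0$.

Define the even integrable function $m(d)=\max_{k\in\Z}q^{|k|}f(d-kL)$. For $k\ge0$, term $k+1$ exceeds term $k$ exactly when $d>d_0+kL$. Therefore
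\[
m\ge f,\qquad m=f\ \text{ on }[-d_0,d_0],\qquad m(d+L)=q\,m(d)\ \text{ for }d\ge a\sigma^2-l .
\]
For fixed $y$, the ratio $m(y-x)/\phi(x)$ is strictly convex in $x$, because $\rho<1$. We check that it takes equal values at $x=A(y)\pm c(A(y))$.

If $|y|\le a\sigma^2$, then $|y-x|\le d_0$ at both points. There the ratio equals $f(y-x)/\phi(x)$, which is symmetric about $x=-y/\sigma^2=A(y)$. If $y>a\sigma^2$, the two points are $-u$ and $l$, and $m(y+u)/\phi(u)=q\,m(y-l)/\phi(u)=m(y-l)/\phi(l)$. The case $y<-a\sigma^2$ is symmetric.

By Lemma S.1, we may take the competitor to be equivariant and conditionally valid, with length function $h\le L$. Applying NP for each $y$ and integrating gives $\int hm\ge\int h^\star m$. Since $h^\star=L$ wherever $m>f$,
\[
\int hf=\int hm-\int h(m-f)\ge\int h^\star m-L\int(m-f)=\int h^\star f .
\]
This proves optimality. The formula follows from \eqref{EL} on splitting the range of $y$ at $\pm a\sigma^2$. For the last bound, the Shifted set with $A=-a\sgn$ is a competitor. Its length is $l+\min\{\max(|Y-X|,l),u\}$, whose mean at $\delta=0$ is $2l+2\int_l^u\Phi(-\rho x)dx$. \hfill$\square$

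\bigskip
In Lemmas S.2--S.4, constants are uniform in $\rho\in(0,1)$ and in $\alpha$ in compact sets. Limits are taken as $a/\rho\to0$.

\medskip
\noindent\textbf{Lemma S.2 (Attainment).} There are Shifted sets that are intervals, have $\cL(\delta)\le2c(a)$ for all $\delta$, and have $2z-\cL(0)$ at least the right side of \eqref{sharp}.

\medskip
\noindent Proof. \emph{Step 1: expansion.} Let $g(x)=\rho e^{-\rho|x|}$. For $|s|\le1$, Taylor's theorem gives
\[
\int_{s-c(s)}^{s+c(s)}f(x-x')dx'=\int_{-z}^zf(x-x')dx'+s\{f(x-z)-f(x+z)\}+s^2p_2(x)+O(|s|^3g(x)),
\]
where $2p_2(x)=z\{f(x-z)+f(x+z)\}-f'(x-z)+f'(x+z)$. Thus $\int p_2=z$ and $p_2=O(g)$. Write $(\mathcal DA)(\delta)=(A*f)(\delta+z)-(A*f)(\delta-z)$. By \eqref{EL}, if $\|A\|_\infty\le1$, the expected length of $C_A$ is
\begin{equation}\label{taylor}
\cL(\delta)=2z+\mathcal DA(\delta)+\int A(y)^2p_2(y-\delta)dy+O\big((|A|^3*g)(\delta)\big).
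\end{equation}

\emph{Step 2: a deconvolved step function.} Fix $\xi\in(0,1/2)$. Let
\[
W=\min\big\{\pi/z,\ \rho\sqrt{(1-\xi)\log(\rho/a)}\big\},\qquad w=W/\rho,
\]
so that $w$ is bounded away from zero. Define
\[
H(y)=\frac2\pi\int_0^Wk(\omega)\frac{\sin\omega y}{\omega}d\omega,\qquad
k(\omega)=\Big(1-\frac\omega W\Big)\frac{\omega z}{\sin\omega z}\,e^{\omega^2/(2\rho^2)} .
\]
Convolution with $f$ multiplies $\sin\omega y$ by $e^{-\omega^2/(2\rho^2)}$. So $\mathcal DH$ is a Fej\'er kernel:
\[
\mathcal DH(\delta)=\frac{4z}\pi\int_0^W\Big(1-\frac\omega W\Big)\cos\omega\delta\,d\omega\ge0,\qquad\mathcal DH(0)=\frac{2zW}\pi .
\]
Since $x(1-x/\pi)\le\sin x\le x$ on $[0,\pi]$ and $W\le\pi/z$, we have $1-\omega/W\le k(\omega)\le e^{\omega^2/(2\rho^2)}$. Hence $|k(\omega)-1|/\omega=O(e^{w^2/2}/\rho)$ on $(0,W)$. Let $v=H-\sgn$. Plancherel's theorem gives
\[
\|v\|_2^2=\frac4\pi\Big\{\int_0^W\frac{(k(\omega)-1)^2}{\omega^2}d\omega+\frac1W\Big\}=O(we^{w^2}/\rho).
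\]
Also $\|H\|_\infty+\|H'\|_\infty=O(we^{w^2/2})$, because the partial integrals of $(\sin x)/x$ are bounded. As $e^{w^2}\le(\rho/a)^{1-\xi}$, it follows that
\begin{equation}\label{small}
a\|v\|_2^2\to0,\qquad a\|H\|_\infty+a\|H'\|_\infty\to0 .
\end{equation}

\emph{Step 3: cancelling the second-order term.} Let $r=v^2*g$. This function is even, with $\int r=2\|v\|_2^2$, $r\le\|v\|_2^2$ and $r(y+x)\ge e^{-\rho|x|}r(y)$. The last property shows that $r_1(y)=\int_0^yr$ satisfies $\mathcal Dr_1\ge M_2r$, where $M_2>0$ depends only on $\alpha$.

Take $A=-b(H+H_2)$, where $b=O(a)$ is positive, $\|H_2\|_\infty\le\xi$ and $\|A\|_\infty\le\xi$. Then
\[
|A^2-b^2|\le b^2\{\xi+(2/\xi)(v+H_2)^2\}\le b^2(5\xi+4v^2/\xi),\qquad|A|^3\le\xi b^2+|A^2-b^2| .
\]
So \eqref{taylor} yields, with $M_1$ depending only on $\alpha$,
\[
\cL(\delta)\le2z-b\,\mathcal DH(\delta)-b\,\mathcal DH_2(\delta)+(z+M_1\xi)b^2+(M_1/\xi)b^2r(\delta).
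\]
Now choose
\[
b^2=\frac{2c(a)-2z}{z+M_1\xi},\qquad H_2=\frac{M_1b}{M_2\xi}\,r_1 .
\]
By \eqref{small}, $\|H_2\|_\infty$, $\|A\|_\infty$ and $\|A'\|_\infty$ all tend to zero, so the requirements above eventually hold. We obtain $\cL(\delta)\le2c(a)-b\,\mathcal DH(\delta)\le2c(a)$ for all $\delta$. At $\delta=0$ this gives $2z-\cL(0)\ge2bzW/\pi-O(a^2)$. Here $a^2=o(aW)$ and $b/a\to(1+M_1\xi/z)^{-1/2}$, and $\xi$ is arbitrary. Finally, once $\|A'\|_\infty<1/2$, both functions $t+A(Y-t)\pm c(A(Y-t))$ are increasing, so $C_A$ is an interval. \hfill$\square$

\bigskip
\noindent\textbf{Lemma S.3 (Information bound for length).} Let $G$ be a finite positive measure and $m=G*f$. If $\zeta=\sup|m'/m|$ is small enough, then every valid equivariant procedure satisfies
\[
\int\cL\,dG\ge2z\,G(\R)-(1+O(\zeta))\,z\int\frac{m'^2}m .
\]

\noindent Proof. Let $\lambda(y)=\{m(y+z)+m(y-z)\}/\{2\phi(z)\}$. The density $f$ is the convolution of $\phi$ with the $N(0,\sigma^2)$ density, so $\lambda$ is a positive mixture of $N(\delta,\sigma^2)$ densities. Validity then gives $\iint(\psi-\psi_0)\phi(x)\lambda(y)\,dx\,dy\ge0$, where $\psi_0=1\{|x|\le z\}$. By \eqref{EL},
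\[
\int\cL\,dG-2zG(\R)\ge\iint(\psi-\psi_0)\{g_y(x)-\lambda(y)\}\phi(x)\,dx\,dy,\qquad g_y(x)=\frac{m(y-x)}{\phi(x)} .
\]
For each $y$, the inner integral is at least $-\int|g_y-\lambda(y)|\phi$, taken over the symmetric difference of $[-z,z]$ and $\{g_y<\lambda(y)\}$.

The function $g_y$ is convex, $(\log g_y)'(x)=x+O(\zeta)$, and $\lambda(y)$ is the average of $g_y(z)$ and $g_y(-z)$. Hence $\{g_y<\lambda(y)\}$ is an interval with endpoints $\pm z+O(\zeta)$. Near these endpoints, $|g_y'|=(1+O(\zeta))zm(y)/\phi(z)$. Each endpoint therefore contributes
\[
(1+O(\zeta))\frac{\phi(z)\{\lambda(y)-g_y(z)\}^2}{2zm(y)/\phi(z)}=(1+O(\zeta))\frac{\{m(y+z)-m(y-z)\}^2}{8zm(y)} .
\]
By the Cauchy--Schwarz inequality, the numerator on the right is at most $2z\int_{-z}^zm'(y+x)^2dx$. Also $m(y+x)=(1+O(\zeta))m(y)$ for $|x|\le z$. Adding the two endpoints and integrating over $y$ proves the lemma. \hfill$\square$

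\bigskip
\noindent\textbf{Lemma S.4 (Weak additional instruments).} $2z-\ell(a,\rho)\le(1+o(1))(2z/\pi)\,a\rho\sqrt{\log(\rho/a)}$.

\medskip
\noindent Proof. By Lemma S.1 it suffices to consider valid equivariant procedures with $\cL\le L$. Fix $\xi\in(0,1/2)$ and put
\[
\kappa=1+\xi^2,\qquad w^2=\kappa(1+\xi)\log(\rho/a),\qquad W=\rho w,\qquad d=2\pi/W .
\]
Let $g_0(\delta)=e^{-a|\delta|}$ and $\chi(\delta)=(1-\xi)e^{-\xi^2\rho^2\delta^2/2}$. For small $a/\rho$ we have $\chi\le g_0$. Let $G$ have density $g_0-\chi$, together with an atom of mass $d\chi(kd)$ at $kd$ for each $k\in\Z$.

Then $m=G*f=m_0+m_1$, where $m_0=g_0*f$. We have $\int m_0=2/a$, $|m_0'|\le am_0$, and $m_0\ge g_0/2$ for small $a/\rho$. Completing the square and using Poisson summation,
\[
m_1(y)=\frac{2(1-\xi)}{\sqrt\kappa}\,e^{-\xi^2\rho^2y^2/(2\kappa)}\sum_{k\ge1}e^{-k^2w^2/(2\kappa)}\cos(kWy/\kappa).
\]
With constants depending on $\xi$, it follows that
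\[
|m_1(y)|+|m_1'(y)|/W=O\big((a/\rho)^{(1+\xi)/2}e^{-\xi^2\rho^2y^2/8}\big).
\]
Hence $m_1/m_0$ and $m_1'/m_0$ tend to zero uniformly, $G(\R)=(2+o(1))/a$, and
\[
\int m_1'^2/m_0=O\big(\rho w^2(a/\rho)^{1+\xi}\big)=o(a).
\]
Since $\int m_0'^2/m_0\le2a$, we get $\int m'^2/m\le(2+o(1))a$, and also $\sup|m'/m|\to0$.

The atom of $G$ at zero has mass $(1-\xi)d$, and $L-2z=(1+o(1))za^2$. Lemma S.3 therefore gives
\[
(1-\xi)\,d\,\{L-\cL(0)\}\le\int(L-\cL)\,dG\le(L-2z)G(\R)+(2+o(1))za=(4+o(1))za .
\]
So $2z-\cL(0)\le(1+o(1))\,2zaW/\{\pi(1-\xi)\}$. Let $\xi\downarrow0$. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem 4 (Sharp trade-off).}

Part (i) follows from Theorems 2 and 3. It gives $2z-\ell\le2z-2c(a)+2a\le2a$. Together with Lemmas S.2 and S.4, this proves (ii).

For (iii), take $a_0=a_0(\alpha)\in(0,1/e)$ so small that the factor $1+o(1)$ in \eqref{sharp} lies in $[1/2,2]$ when $a\le a_0\rho$. In that range (iii) follows from (ii), since $\rho a\sqrt{\log(e+\rho/a)}=O(\rho^2)$.

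If $a>a_0\rho$, the minimum in (iii) lies between $a_0\rho^2$ and $\rho^2$. The gain is non-decreasing in $a$, so it is at least its value at $a_0\rho$, which is at least a constant times $\rho^2$. For the upper bound, when $\delta=0$ the statistic $(1-\rho^2)X+\rho^2Y\sim N(\mu,1-\rho^2)$ is sufficient. The one-dimensional argument in the proof of Theorem 2 gives $\ell\ge2z\sqrt{1-\rho^2}$. So the gain is at most $2z\rho^2$. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem 5 (Reduction to the limit experiment).}

\emph{Step 1: a mixture model.} We average over the variant associations, a device used for many-instrument efficiency bounds by Chamberlain (2007) and Chioda and Jansson (2009). Consider one of the sets $S_0$ and $S$. Write $\eta,\varsigma,\Delta$ for its target quantities and $p'$ for its size. Let $\kappa=\eta/\varsigma$, which is bounded away from zero.

For $t=\theta_0+s\Delta^{1/2}$ with $s$ bounded, draw $\beta_{X_j}\sim N(0,\kappa\sigma_{X_j}^2\sigma_{Y_j}^2/\Omega_j(t))$ independently and set $\beta_{Y_j}=t\beta_{X_j}$. Then $\sum\beta_{X_j}^2/\Omega_j=\eta\{1+O_P(\Delta^{1/2}+p'^{-1/2})\}$. The pairs $(\hat\beta_{X_j}/\sigma_{X_j},\hat\beta_{Y_j}/\sigma_{Y_j})$ are independent $N(0,I+\kappa b_j(t)b_j(t)^\top)$, where $b_j(t)$ is the unit vector at angle $\arctan(t\sigma_{X_j}/\sigma_{Y_j})$.

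Let $(P_j,R_j)$ be the coordinates of pair $j$ along and perpendicular to $b_j(\theta_0)$. At $s=0$ they are independent, with variances $1+\kappa$ and $1$. The angle from $b_j(\theta_0)$ to $b_j(t)$ is $\vartheta_j=s\Delta^{1/2}\sigma_{X_j}\sigma_{Y_j}\Omega_j^{-1}(1+o(1))$, uniformly in $j$. Thus $\sum\vartheta_j^2=s^2(1+\kappa)\kappa^{-2}(1+o(1))$ and $\max\vartheta_j^2=O(1/(\kappa p'))$. The log likelihood ratio against $s=0$ is
\[
\frac{\kappa}{2(1+\kappa)}\sum_j\{P_jR_j\sin2\vartheta_j-(P_j^2-R_j^2)\sin^2\vartheta_j\}=sZ_n-\frac{s^2}2+o_P(1),
\]
where $Z_n=(\eta+\varsigma)^{-1/2}\sum_j\sigma_{X_j}\sigma_{Y_j}\Omega_j^{-1}P_jR_j$. Indeed, the $\sin^2$ terms contribute mean $-s^2/2+o(1)$ and variance $O(1/p')$. Lyapunov's theorem gives $Z_n\overset{D}{\to}N(0,1)$.

Apply this independently to $S_0$ with slope $\theta_0+\mu\Delta_C^{1/2}$ and to $S$ with slope $\theta_0+(\mu+\delta)\Delta_C^{1/2}$. Call the resulting law $P^n_{\mu,\delta}$. Its mixing distribution gives $\mathcal P_n(\mu,\delta)$ probability tending to one. Let $X_n$ be $Z_n$ for $S_0$, and let $Y_n$ be $\sigma Z_n$ for $S$. Then $dP^n_{\mu,\delta}/dP^n_{0,0}=\Lambda_{\mu,\delta}(X_n,Y_n)+o_P(1)$, where $\Lambda_{\mu,\delta}$ is the likelihood ratio in model \eqref{model}.

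\emph{Step 2: passage to the limit.} Let $C_n=(\hat C_n-\theta_0)/\Delta_C^{1/2}$. Consider the measures $P^n_{0,0}(t\in C_n,X_n\in dx,Y_n\in dy)\,dt$. Along a subsequence they converge vaguely. The limit is dominated by $P_{0,0}(dx,dy)\,dt$, so it has a density $\psi_t(x,y)\in[0,1]$ with respect to that measure.

Replacing the likelihood ratio by $\min(\Lambda_{\mu,\delta},M)$ changes any probability by at most $1-E_{0,0}\min(\Lambda_{\mu,\delta},M)+o(1)$. Letting $M\to\infty$, we obtain, for every bounded interval $I$,
\[
\int_IP^n_{\mu,\delta}(t\in C_n)dt\to\int_IE_{\mu,\delta}\psi_t\,dt,\qquad
\int_IP^n_{t,\delta}(t\in C_n)dt\to\int_IE_{t,\delta}\psi_t\,dt .
\]
The first limit gives the length bound, because $|C_n\cap I|\le\min(|C_n|,|I|)$. The second limit and Fatou's lemma give $E_{t,\delta}\psi_t\ge1-\alpha$ for almost every $t$ and all rational $\delta$, and hence for all $\delta$ by continuity. Setting $\psi_t=1$ for $t$ in the exceptional null set makes the procedure valid.

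For conditional validity, insert a factor $g(Y_n)$ in the second limit, with $g\ge0$ ranging over a countable dense set of continuous functions of compact support. This is legitimate because $Y_n$ depends only on the data on $S$, which under the mixture are independent of the core associations. For the almost sure bound, insert a factor $g(X_n,Y_n)$ in the first limit at $\mu=\delta=0$. \hfill$\square$

\section*{References}
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Anderson, T. W. and Rubin, H. (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. \emph{Ann. Math. Statist.} 20.

Armstrong, T. B., Kline, P. and Sun, L. (2025). Adapting to misspecification. arXiv:2305.14265.

Benjamini, Y., Hochberg, Y. and Stark, P. B. (1998). Confidence intervals with more power to determine the sign: two ends constrain the means. \emph{J. Amer. Statist. Assoc.} 93.

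Bickel, P. J. (1983). Minimax estimation of the mean of a normal distribution subject to doing well at a point. In \emph{Recent Advances in Statistics}, 511--528. Academic Press.

Bickel, P. J. (1984). Parametric robustness: small biases can be worthwhile. \emph{Ann. Statist.} 12.

Chamberlain, G. (2007). Decision theory applied to an instrumental variables model. \emph{Econometrica} 75.

Chioda, L. and Jansson, M. (2009). Optimal invariant inference when the number of instruments is large. \emph{Econometric Theory} 25.

Cortinovis, S. and Caron, F. (2024). Bayes-assisted confidence regions: focal point estimator and bounded-influence priors. arXiv:2410.20169.

DiTraglia, F. J. (2016). Using invalid instruments on purpose: focused moment selection and averaging for GMM. \emph{J. Econometrics} 195.

Efron, B. and Morris, C. (1971). Limiting the risk of Bayes and empirical Bayes estimators, Part I. \emph{J. Amer. Statist. Assoc.} 66.

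Farchione, D. and Kabaila, P. (2008). Confidence intervals for the normal mean utilizing prior information. \emph{Statist. Probab. Lett.} 78.

Hodges, J. L. and Lehmann, E. L. (1952). The use of previous experience in reaching statistical decisions. \emph{Ann. Math. Statist.} 23.

Hoff, P. (2022). Smaller $p$-values via indirect information. \emph{J. Amer. Statist. Assoc.} 117.

Joshi, V. M. (1969). Admissibility of the usual confidence sets for the mean of a univariate or bivariate normal population. \emph{Ann. Math. Statist.} 40.

Kabaila, P. and Giri, K. (2009). Confidence intervals in regression utilizing prior information. \emph{J. Statist. Plann. Inference} 139.

Kabaila, P., Giri, K. and Leeb, H. (2010). Admissibility of the usual confidence interval in linear regression. \emph{Electron. J. Stat.} 4.

Kleibergen, F. (2002). Pivotal statistics for testing structural parameters in instrumental variables regression. \emph{Econometrica} 70.

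Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28.

Leeb, H. and P\"otscher, B. M. (2005). Model selection and inference: facts and fiction. \emph{Econometric Theory} 21.

Lin, Z., Bickel, P. J. and Ding, P. (2026). Introducing the b-value: combining unbiased and biased estimators from a sensitivity analysis perspective. arXiv:2602.16310.

Mallows, C. L. (1978). Problem 78-4: Minimizing an integral. \emph{SIAM Review} 20.

Patel, A., DiTraglia, F. J., Zuber, V. and Burgess, S. (2021). Selecting invalid instruments to improve Mendelian randomization with two-sample summary data. arXiv:2107.01513.

Pratt, J. W. (1961). Length of confidence intervals. \emph{J. Amer. Statist. Assoc.} 56.

Puza, B. and O'Neill, T. (2006). Interval estimation via tail functions. \emph{Canad. J. Statist.} 34.

Wang, S. and Kang, H. (2022). Weak-instrument robust tests in two-sample summary-data Mendelian randomization. \emph{Biometrics} 78.

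Yu, C. and Hoff, P. D. (2018). Adaptive multigroup confidence intervals with constant coverage. \emph{Biometrika} 105.

Zhao, Q., Wang, J., Hemani, G., Bowden, J. and Small, D. S. (2020). Statistical inference in two-sample summary-data Mendelian randomization using robust adjusted profile score. \emph{Ann. Statist.} 48.

\end{document}
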